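# The degenerate third Painlevé equation at infinity: an exact Fourier series and uniform asymptotics to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the tau function of the general solution of the degenerate third Painlevé equation is a convergent Fourier series. The series is built from one holomorphic function adapted to $\tau=\infty$, and its coefficients are explicit in the monodromy data. We find the complete asymptotic expansion of this function. This gives the solution and its poles to all orders, uniformly in every closed subsector of the half-plane $\operatorname{Re}\tau>0$.

## 1. Introduction

Consider
$$u''=\frac{(u')^2}{u}-\frac{u'}{\tau}+\frac{-8\epsilon u^2+2ab}{\tau}+\frac{b^2}{u},\qquad \epsilon=\pm1,\quad \epsilon b>0,\quad a\in\mathbb C.\tag{1}$$
The substitution
$$x=3\sqrt3\,(\epsilon b)^{1/3}\tau^{2/3},\qquad u=\tfrac{\epsilon}{2}(\epsilon b)^{2/3}\tau^{1/3}y(x),\qquad \kappa=\sqrt3\,a\tag{2}$$
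turns (1) into
$$\Delta\log y=\frac{y^{-2}-y}{3}+\frac{\kappa}{xy},\qquad \Delta=\partial_x^2+x^{-1}\partial_x .\tag{3}$$
By the Painlevé property, solutions are meromorphic on the Riemann surface $\mathcal R$ of $\log x$. The half-plane $\operatorname{Re}\tau>0$ is the sector $|\arg x|<\pi/3$.

**Best previous results.**

- Kitaev and Vartanian [KV04, KV10] expressed the leading trigonometric asymptotics in strips $|\operatorname{Im}x|<C$ through the monodromy data. In [KV10] the phase error is $O(\tau^{-\delta_G}\log\tau)$ with $\delta_G<1/15$. For a three-real-parameter family they locate one row of poles. The $k$-th pole has error $O(k^{1/2-3\delta/2})$ with $\delta<1/39$, a bound that grows with $k$. A corrected account with further correction terms is in [KV23, Appendix C], and formal higher-order series are studied in [K25].
- Shimomura [Sh] found the leading elliptic asymptotics, with error $O(x^{-\delta})$ for some $\delta>0$, in a strip around each fixed ray $0<|\arg x|<\pi/3$.
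- Bonelli, Lisovyy, Maruyoshi, Sciarappa and Tanzini [BLMST], following [ILT], conjectured formal Fourier expansions of Painlevé tau functions on the critical rays. Recent work on Painlevé II still calls the complete expansions conjectural, while noting that finite truncations can be justified [ILTZ]. For Painlevé I, the analytic interpretation in [IT] assumes summability and convergence.

**What is new.**

1. The Fourier expansion for (1) is an exact convergent identity, valid for every solution whose connection matrix satisfies $g_{11}g_{22}\ne0$ (Theorem 1).
2. Its building block has a complete asymptotic expansion, even when the index is of the same size as $x$ (Theorem 2).
3. One formula gives $y$ and all its large poles with error $O(x^{-N})$, for any $N$, uniformly in $|\arg x|\le\varphi_0<\pi/3$ (Theorem 3). It covers the strips of [KV10], those of [Sh] in this sector, and the transition between them.
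4. In the setting of [KV10], the error becomes $O(\tau^{-2/3})$ and every row of poles has a complete expansion (Corollary 4).

We do not treat the exceptional solutions with $g_{11}g_{22}=0$ (see [V]). Nor do we identify the building block with an independently defined conformal block.

The proof uses averaging, in the spirit of Boutroux and [JK], and a sectorial normal form. Local normal forms of this kind appear in [Y, Bi]; we need one along a whole arc of elliptic curves. Quasi-periodicity in monodromy coordinates as the source of Fourier expansions is a theme of [ILT, CLT].

## 2. Statement of results

### The tau function

Put $z=y'-y/x$ and define $E$ by
$$z^2+\tfrac23y^3-Ey^2+2\kappa y/x+\tfrac13=0.\tag{4}$$
Equation (3) is equivalent to the system
$$y'=z+y/x,\qquad z'=Ey-y^2-\kappa/x,\qquad E'=2(y-E)/x\tag{5}$$
restricted to the invariant set (4). A *tau function* is a nonzero solution of $T'/T=xE/12$. Since $(x^2E)'=2xy$, we have
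$$y=6\Delta\log T.$$
At each pole, $y=-6(x-x_0)^{-2}+\cdots$. Hence $T$ is holomorphic on $\mathcal R$, and its zeros are simple and are exactly the poles of $y$.

### Results that we quote

The linear system of [KV10, §1] can be written as
$$\partial_\lambda\Psi=\begin{pmatrix}-2i\tau\lambda-\frac H\lambda& i\epsilon\tau e^{i\chi}\big(4-\frac{b}{u\lambda^2}\big)\\[2pt] -e^{-i\chi}\big(\epsilon(H-ia-\frac12)+\frac{iu}{\lambda^2}\big)&2i\tau\lambda+\frac H\lambda\end{pmatrix}\Psi,$$
where $H=\tau(u'-ib)/(2u)$ and $\chi'=2a/\tau+b/u$. Let $(g_{ij})\in SL_2(\mathbb C)$ be its connection matrix and $s_0^0$ its Stokes multiplier at $\lambda=0$, normalized as in [KV10].

Write $g_{11}g_{22}=e^{-2\pi i\nu}$; our $\nu$ is their $\tilde\nu+1$. When all $g_{ij}\neq0$, put for $\mu\in\nu+\mathbb Z$
$$\vartheta_\mu(x)=x-i(\mu-\tfrac12)\log(12x)+a\log(2+\sqrt3)-\frac{3\pi}4-\frac{3\pi\mu}2+i\log\frac{g_{11}g_{12}\Gamma(\mu)}{\sqrt{2\pi}}.\tag{6}$$
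We use three facts.

**(M1)** [KV04; KV10, §1] The solution $u$ determines $(g_{ij})$ up to a diagonal right factor. The products $g_{11}g_{22}$, $g_{11}g_{12}$ and $g_{21}g_{22}$ are holomorphic in $a$ and in the Cauchy data. If $g_{11}g_{22}\ne0$, then $g_{12}/g_{22}$ and $g_{21}/g_{11}$ determine $u$.

**(M2)** [KV04; KV10, §1] The number $s_0^0$ is the trace of the map $\Psi(\lambda)\mapsto\operatorname{diag}(1,-1)\Psi(e^{-\pi i}\lambda)$ on the solution space. It satisfies $g_{21}g_{22}-g_{11}g_{12}+s_0^0g_{11}g_{22}=ie^{-\pi a}$.

**(M3)** [KV10, Theorem 2.1, Remark 2.2, §4] For all data with $0<\operatorname{Re}\nu<\frac12$ there is a solution with these data. It satisfies $y-1=\pm6e^{i\vartheta_\nu}(1+o(1))$ as $x\to+\infty$ in a horizontal strip.

We use (M3) only up to sign. The constant printed in [KV10] is $\pi/4$ instead of $-3\pi/4$. The argument there determines the phase modulo $\pi$ and then appeals to [KV04], whose formulae the authors later corrected [KV23]. We determine the sign directly in §6.

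### Main theorems

For $(A,B)\in\mathbb C^2$ put $\nu=AB$, $c_0=1$, and
$$c_n=B^n\prod_{j=1}^{n-1}(\nu+j)^{n-j},\qquad c_{-n}=A^n\prod_{j=1}^{n-1}(\nu-j)^{n-j}\qquad(n\ge1).\tag{7}$$
These polynomials satisfy $c_{n+1}c_{n-1}=(\nu+n)c_n^2$. If $c_n\ne0$, set $A_n=c_{n-1}/c_n$ and $B_n=c_{n+1}/c_n$. Then
$$A_nB_n=\nu+n,\qquad c_{n+k}=c_n\,c_k(A_n,B_n),\qquad c_k(A/r,rB)=r^kc_k(A,B).\tag{8}$$

**Theorem 1.** For each $a$ there is a holomorphic function $Z(\mu,x)$ on $\mathbb C\times\mathcal R$ such that
$$T_{A,B}(x)=\sum_{n\in\mathbb Z}c_n\,Z(\nu+n,x)\tag{9}$$
converges absolutely and locally uniformly on $\mathbb C^2\times\mathcal R$. The sum is a tau function of the solution $y_{A,B}$ with $g_{11}g_{22}=e^{-2\pi i\nu}$ and
$$\frac{g_{12}}{g_{22}}=\frac{i\sqrt{2\pi}\,(2+\sqrt3)^{ia}}{\Gamma(1+\nu)}B,\qquad \frac{g_{21}}{g_{11}}=-\frac{\sqrt{2\pi}\,(2+\sqrt3)^{-ia}e^{\pi i\nu}}{\Gamma(1-\nu)}A.\tag{10}$$
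Every solution with $g_{11}g_{22}\ne0$ arises in this way, with $|\operatorname{Re}\nu|\le\frac12$.

For $\nu\notin\mathbb Z$ we have $c_n=w^nG(1+\nu+n)/G(1+\nu)$, where $w=B/\Gamma(1+\nu)$ and $G$ is the Barnes function. So (9) has the form proposed in [BLMST].

Lemma 5 constructs a continuous real function $m(\varphi)$ on $(-\pi/3,\pi/3)$, independent of $a$, with $m(0)=0$. Fix $0<\varphi_0<\pi/3$ and $0<\varphi_1<\pi$. Given $\eta>0$, call $(\mu,x)$ *admissible* if $(\mu/|x|,\arg x)$ is within distance $\eta$ of
$$\mathcal K=\{(m(\varphi),\varphi):|\varphi|\le\varphi_0\}\cup\{(0,\varphi):|\varphi|\le\varphi_1\}.$$
Put $\gamma=(1-\kappa^2)/12$ and $\log(12ix)=\log(12x)+\pi i/2$.

**Theorem 2.** There are $\eta>0$ and functions $F_0,F_1,\dots$, holomorphic on a common neighbourhood of the arc $\{m(\varphi)e^{-i\varphi}:|\varphi|\le\varphi_0\}$, with the following property. For every $N\ge1$, we have $Z=Z_N\cdot(1+O(x^{-N}))$ uniformly over admissible pairs as $x\to\infty$, where
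$$Z_N(\mu,x)=x^{\gamma}(12ix)^{-\mu^2/2}\exp\sum_{k=0}^{N+1}x^{2-k}F_k(\mu/x).\tag{11}$$
In particular, for bounded $\mu$ and $|\arg x|\le\varphi_1$,
$$Z\sim D(\mu,x)\exp\sum_{j\ge1}\frac{d_j(\mu)}{x^j},\qquad D=x^\gamma(12ix)^{-\mu^2/2}e^{x^2/24+\kappa x/6-i\mu x}.\tag{12}$$
Here $d_j$ is a polynomial of degree at most $j+2$, and
$$d_1(\mu)=-\frac{5i}{12}\mu^3+\kappa\mu^2+\frac{i(12\kappa^2+13)}{24}\mu-\frac{\kappa(\kappa^2+3)}{18}.\tag{13}$$

We write $t_n(x)=c_nZ(\nu+n,x)$. We also use Ramanujan's theta function, with $q=\alpha\beta$:
$$f(\alpha,\beta)=\sum_{k\in\mathbb Z}\alpha^{k(k-1)/2}\beta^{k(k+1)/2}=\prod_{j\ge0}(1-q^{j+1})(1+q^j\alpha)(1+q^j\beta).\tag{14}$$

**Theorem 3.** Fix $(A,B)\neq(0,0)$ with $|\operatorname{Re}\nu|\le\frac12$, and fix $N\ge1$. Let $x_0\to\infty$ in the sector $|\arg x_0|\le\varphi_0$. If $A=0$ restrict to its upper half, and if $B=0$ to its lower half. Put $n_0=|x_0|\,m(\arg x_0)$ and
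$$T_N(x)=\sum_{|n-n_0|\le|x_0|^{1/2}}c_nZ_N(\nu+n,x),\qquad y_N=6\Delta\log T_N .$$
The following hold uniformly in $x_0$ and on the disc $|x-x_0|\le1$.

(a) $T_{A,B}-T_N=O(x^{-N})\max_n|t_n(x)|$.

(b) Each pole of $y$ lies within $O(x^{-N})$ of exactly one zero of $T_N$, and conversely. At any fixed distance from the poles, $y=y_N+O(x^{-N})$. Each zero of $y$ lies within $O(x^{-N})$ of a zero of $y_N$.

(c) The largest term $t_n(x_0)$ has $n=n_0+O(\log|x_0|)$. Let $\alpha=t_{n-1}/t_n$ and $\beta=t_{n+1}/t_n$, evaluated at $x_0$. At any fixed distance from the poles,
$$y=\bar Y+6\,\partial_x^2\log f\big(\alpha e^{i\omega(x-x_0)},\beta e^{-i\omega(x-x_0)}\big)+O(1/x),$$
where the functions $\bar Y$ and $\omega$ of §3 are evaluated at $I=(\nu+n)/x_0$.

**Corollary 4.** Let $g_{11}g_{12}g_{21}g_{22}\ne0$, and choose $|\operatorname{Re}\nu|\le\frac12$.

(a) As $x\to+\infty$ in a horizontal strip, at a fixed distance from the zeros of the two sines,
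$$y=1-\frac{3}{2\sin^2(\vartheta_\nu/2)}-\frac{3}{2\sin^2(\vartheta_{\nu+1}/2)}+O(1/x).$$

(b) For every $\mu\in\nu+\mathbb Z$ there is a row of poles $x_k$, $k\to+\infty$, such that $\vartheta_\mu(x_k)-2\pi k$ has a complete expansion in powers of $1/x_k$. With $\sigma=\mu-\frac12$,
$$\vartheta_\mu(x_k)=2\pi k+\frac{25+24\kappa^2-96i\kappa\sigma-60\sigma^2}{48\,x_k}+O(k^{-2}).$$
These rows contain all large poles in any region $|\operatorname{Im}x|\le C\log|x|$ about the positive axis.

The formula of [KV10] keeps one of the two terms in (a). The other has exact order $|x|^{-1/2-|\operatorname{Re}\nu|}$.

Equation (3) is invariant under $x=e^{\pi i/3}\tilde x$, $y=e^{-2\pi i/3}\tilde y$, $\kappa=-\tilde\kappa$. So the results apply about each ray $\arg x\in\frac\pi3\mathbb Z$, whenever the rotated solution satisfies the hypotheses. The resulting sectors overlap and cover every direction.

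## 3. The frozen system

Drop the terms containing $1/x$ from (4) and (5). Then $E$ is a constant $h$, and $y'=z$, $z'=hy-y^2$ on the smooth surface
$$\mathcal S:\quad z^2=-\tfrac23y^3+hy^2-\tfrac13 .$$
The nonconstant solutions are $y=h/2-6\wp$, with $g_2=h^2/12$ and $g_3=(2-h^3)/216$. The discriminant is $(h^3-1)/432$.

Let $2\pi/\omega$ be the period that equals $2\pi$ at $h=1$, and let $q$ be the corresponding nome. In terms of Eisenstein series, $h^2=\omega^4\mathsf E_4(q)$ and $2-h^3=\omega^6\mathsf E_6(q)$. Thus $h=1+144q+\cdots$ and $\omega=1+12q+\cdots$.

Let $U$ be the union of the open unit disc and a small disc about $1$. The functions $\omega$ and $q$ are holomorphic on $U$. There $\omega\neq0$, $|q|<1$, and $q$ vanishes only at $h=1$. The mean of $y$ over the period $2\pi/\omega$ is $\bar Y=(h+\omega^2\mathsf E_2(q))/2$.

For a cycle on the curve put $\Pi=\oint(h-y)\,dy/z=\oint z\,dy/y^2$, so that $\Pi_h=\frac12\oint dy/z$. The identity
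$$d\,\frac{1+h^2y-2hy^2}{z}=\Big(\frac{h(h-y)}z-\frac{(h^3-1)y^2}{z^3}\Big)dy$$
gives
$$4(h^3-1)\Pi_{hh}+h\Pi=0.\tag{15}$$
Let $I$ and $J/(2\pi i)$ be the values of $i\Pi/(12\pi)$ on the cycles with periods $2\pi/\omega$ and $\log q/(i\omega)$. Then $I$ is holomorphic on $U$, $J$ is holomorphic on the unit disc, and
$$I_h=\frac{i}{12\omega},\qquad J_h=I_h\log q,\qquad I=2I_h(h-\bar Y).\tag{16}$$
By (15), $I=\frac i{12}(t-t^2/24+t^3/1728+\cdots)$ with $t=h-1$. Using $I$ as a local coordinate,
$$h=1-12iI-6I^2+\cdots,\qquad \omega=1-iI-\tfrac54I^2+\cdots,\qquad q=\frac I{12i}+\cdots.\tag{17}$$
The Wronskian of $I$ and $J$ is constant, so $J-I\log q$ is a constant multiple of $\omega$. Differentiating and using (17) finds the constant:
$$J=I\log q-i\omega,\qquad I\,\frac{d\log q}{dI}=i\,\frac{d\omega}{dI}.\tag{18}$$

The next lemma describes the solutions of the Boutroux equations (compare [Sh]) in the form we need.

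**Lemma 5.** There are a continuous path $h_\varphi\in U$, $|\varphi|<\pi/3$, with $h_0=1$, and a continuous real function $m(\varphi)$ with the sign of $\varphi$, such that $I(h_\varphi)=m(\varphi)e^{-i\varphi}$. For $\varphi\ne0$ the ratio $iJ/I$ is real at $h_\varphi$, and it tends monotonically to $\pm\infty$ as $\varphi\to\pm0$.

*Proof.* The function $P(h)={}_2F_1(-\frac16,-\frac16;\frac23;h^3)$ solves (15). Its Taylor coefficients are nonnegative, and $P(1)=\Gamma(2/3)/\Gamma(5/6)^2<1.1$. Hence $|P(h)-1|\le P(|h|)-1<0.1$ for $|h|\le1$.

Put $\mathsf s(h)=c\int_0^hP^{-2}$, with $c>0$ chosen so that $\mathsf s(1)=1$. Since $\operatorname{Re}\mathsf s'>0$, the map $\mathsf s$ is injective on the closed unit disc. It fixes the cube roots of unity.

The function $g(v)=(1+v)^{-2}$ is convex univalent for $|v|<\frac12$, because $1+vg''/g'=(1-2v)/(1+v)$ has positive real part. It is real on the real axis. So on a disc $|v|\le v_0<\frac12$, its real part is minimal only at $v=v_0$. For $|h|=1$ this gives
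$$\operatorname{Re}\frac{\mathsf s(h)}h=c\int_0^1\operatorname{Re}P(th)^{-2}dt\ge c\int_0^1P(t)^{-2}dt=1,$$
with equality only if $h^3=1$. Therefore the image of $\mathsf s$ contains the closed unit disc. The arc $\mathsf s^{-1}(e^{i\psi})$, $|\psi|<2\pi/3$, lies in the open unit disc except at $\psi=0$.

Every solution of (15) in the disc is $P$ times an affine function of $\mathsf s$. We have $I(1)=0$, $I_h(1)=i/12$, and $J\to-i$ as $h\to1$. Hence, with positive constants $C_1$ and $C_2$,
$$I=iC_1P\,(\mathsf s-1),\qquad \frac{iJ}I=\frac{C_2}{i(\mathsf s-1)}+\text{const}.$$
On the arc, $iJ/I=-\frac{C_2}2\cot\frac\psi2+\text{const}$.

We show that this last constant is real. Multiplying $h$ by $e^{2\pi i/3}$ rotates the period lattice. So some nontrivial integer combination of $I$ and $J/(2\pi i)$ is holomorphic at $e^{2\pi i/3}$, and by (15) it vanishes there. Since $I\ne0$ at that endpoint, $iJ/I$ is real there, as required.

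On the arc we have $I=me^{-i\varphi}$, where
$$m=-2C_1|P|\sin(\psi/2),\qquad \varphi=-\psi/2-\arg P .$$
The values $\psi=0,\mp2\pi/3$ give $\varphi=0,\pm\pi/3$. With $t=iJ/I$, (16) gives $dI/I=dt/(i\log q-t)$. The denominator has imaginary part $\log|q|\ne0$. So $\varphi$ is strictly monotone along each half of the arc and can serve as its parameter. ∎

The function $I$ is injective on this arc, and $I_h\ne0$. So $I$ maps a neighbourhood of the subarc $|\varphi|\le\varphi_0$ biholomorphically onto a domain $V\ni0$. We may take $V$ simply connected. From now on $h,\omega,q,\bar Y$ are functions of $I\in V$.

Let $\rho=(q/I)^{1/2}$, with $\rho(0)=(12i)^{-1/2}$. For $p=(\xi,\zeta)$ put $I=\xi\zeta$, $\alpha=\rho\xi$ and $\beta=\rho\zeta$, so that $\alpha\beta=q$. Define
$$M=\{p:\ I\in V,\ |\alpha|<1,\ |\beta|<1\},\qquad R=i(\xi\partial_\xi-\zeta\partial_\zeta).$$
The field $R$ generates a circle action on $M$, and $\langle\cdot\rangle$ denotes the average over this action. Invariant holomorphic functions on $M$ are holomorphic functions of $I\in V$. Put
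$$Y=\bar Y+6\omega^2R^2\log f(\alpha,\beta).\tag{19}$$
By the $q$-expansion of $\wp$, the map $p\mapsto(Y,\omega RY,h)$ sends $M$ into $\mathcal S$ and carries $\omega R$ to the frozen vector field. On $\zeta=0$ we have $Y=1-6\alpha/(1+\alpha)^2$, and similarly on $\xi=0$.

This map is a local biholomorphism. For $p\ne0$, the field $R$ spans $\ker dh$. Its image is nonzero, because the only equilibrium with $h\in U$ is $(1,0,1)$, which is attained only at $p=0$. At $p=0$, use
$$Y=1-6(\alpha+\beta)+O(|p|^2),\qquad \omega RY=-6i(\alpha-\beta)+O(|p|^2).\tag{20}$$

## 4. Formal normal form

Let $\ell=1+\kappa Y/x+\cdots$ solve $\ell^6=1+6\kappa Y\ell^2/x$. Then $(y,z,E)=(\ell^2Y,\ell^3\omega RY,\ell^2h)$ satisfies (4). So (5) pulls back to
$$p'=\omega R+\sum_{k\ge1}x^{-k}X_k ,$$
where the $X_k$ are holomorphic vector fields on $M$. The series converges on each compact set for large $x$. The last equation of (5) gives $X_1h=2(Y-h)-2\kappa h\omega RY$. By (16), $\langle X_1I\rangle=-I$.

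We record two direct computations. Equation (3) has a unique formal power series solution tending to $1$:
$$y=1+\frac\kappa x-\frac{\kappa+\kappa^3/3}{x^3}+\cdots,\qquad E=1+\frac{2\kappa}x+\frac{1-\kappa^2}{x^2}+\cdots.\tag{21}$$
Its linearization in $v=\delta\log y$ is $\Delta v+(1+\kappa^2x^{-2}+O(x^{-3}))v=0$. The formal solutions are
$$v=x^{-1/2}e^{\pm ix}\Big(1\mp\frac{i(4\kappa^2+1)}{8x}+\cdots\Big).\tag{22}$$

We also use the following observation.

**(E)** Let $j\in\mathbb Z$ and let $g_0$ be holomorphic on $V$. If $j\ge0$, assume that its Taylor coefficient of $I^j$ vanishes. Then $(I\partial_I-j)g=g_0$ has a holomorphic solution on $V$.

Indeed, one solves by power series at $0$ and continues analytically. The domain $V$ is simply connected, and $0$ is the only singular point of the equation.

**Lemma 6.** A formal substitution $p\mapsto p+\sum_{k\ge1}x^{-k}W_k(p)$, with $W_k$ holomorphic on $M$, reduces the system to
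$$\xi'=\Big(i\Omega-\frac1{2x}\Big)\xi,\qquad\zeta'=\Big(-i\Omega-\frac1{2x}\Big)\zeta,\qquad\Omega=\omega(I)+\frac{\omega_1(I)}x,\tag{23}$$
where $\omega_1$ is holomorphic on $V$ and $\omega_1(0)=0$.

*Proof.* The substitution $p\mapsto p+x^{-k}W$ leaves lower orders unchanged and subtracts
$$[\omega R,W]=\omega[R,W]-(W\omega)R$$
from $X_k$. On fields of mean zero, $W\mapsto\omega[R,W]$ is invertible, by integration over the circle. The map $W\mapsto(W\omega)R$ commutes with it and has square zero. So we can make $X_1,X_2,\dots$ invariant, one after another.

The system now reads $\xi'=(L+i\hat\Omega)\xi$, $\zeta'=(L-i\hat\Omega)\zeta$. Here $L=\sum_{k\ge1}L_k(I)x^{-k}$ and $\hat\Omega=\omega+\sum_{k\ge1}\omega_k(I)x^{-k}$. Since $\langle X_1I\rangle=-I$, we have $L_1=-\frac12$.

For $k\ge2$, multiplying both variables by $\exp(x^{1-k}g(I))$ changes $L_k$ by $\pm(I\partial_I+k-1)g$ and preserves the earlier $L_j$. By (E) we can remove all $L_k$ with $k\ge2$. After that, multiplying $\xi$ and $\zeta$ by $\exp(\pm ix^{1-k}g(I))$, with opposite signs, removes all $\omega_k$ with $k\ge2$ in the same way.

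Finally, the solution $p=0$ of (23) corresponds to (21). Linearizing gives solutions with leading factor $x^{-1/2\pm i\omega_1(0)}e^{\pm ix}$. By (22), $\omega_1(0)=0$. ∎

By (E) and (17), there are $\theta_0=O(I^2)$ and $\theta_1=O(I)$, holomorphic on $V$, such that
$$\Theta(\mu,x)=x-i\mu\log(12ix)+x\theta_0(\mu/x)+\theta_1(\mu/x)$$
satisfies $\partial_x\Theta=\Omega$ at $I=\mu/x$. The solutions of (23) are
$$p_*(x)=x^{-1/2}\big(Ae^{i\Theta(\nu,x)},\,Be^{-i\Theta(\nu,x)}\big),\qquad I=\nu/x,\quad\nu=AB.\tag{24}$$
For bounded $\nu$, their coordinates $\alpha,\beta$ agree, up to factors $1+O(1/x)$, with
$$\alpha^0=Ae^{ix}(12ix)^{\nu-1/2},\qquad\beta^0=Be^{-ix}(12ix)^{-\nu-1/2}.\tag{25}$$

Let $\hat y,\hat z,\hat E$ be the formal series in $1/x$ that express $y,z,E$ in the normalized variables. Let $\mathcal D$ denote the total $x$-derivative along (23).

**Lemma 7.** The equation $\mathcal DS=x\hat E/12$ has a formal solution
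$$S=(\gamma+\gamma_1\nu)\log x-\frac{\nu^2}2\log(12ix)+x^2F_0(I)+xF_1(I)+F_2(I)+\log f(\alpha,\beta)+\sum_{k\ge1}\frac{S_k(p)}{x^k}.$$
Here $\nu=xI$, $\gamma_1$ is a constant, and the coefficients are holomorphic on $V$ or $M$. Moreover
$$F_0=\tfrac1{24}-iI-\tfrac{5i}{12}I^3+O(I^4),\qquad F_1=\tfrac\kappa6+O(I^2),\qquad F_2=O(I),\tag{26}$$
$$F_0''=\log(12iq/I),\qquad F_0'-IF_0''=I-i\omega.\tag{27}$$

*Proof.* The operator $\mathcal D$ commutes with averaging, so we treat the invariant and mean-zero parts separately.

For the invariant part, $\mathcal D(x^jg(I))=x^{j-1}(j-I\partial_I)g$. By (E), the only obstructions are multiples of $\nu^j/x$ with $j=0,1,2$. They produce the logarithms. We fix the constants of integration by $F_0''(0)=F_1'(0)=F_2(0)=0$.

Since $\hat E=h+O(1/x)$, (17) gives the coefficient $-\nu^2/2$ and the equation $2F_0-IF_0'=h/12+I^2/2$. One differentiation gives the second identity in (27). A second differentiation, together with (18), gives the first. Evaluating at $p=0$ and using (21) gives $\gamma$ and $F_1(0)$. The expansion of $F_0$ follows from (17).

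The mean-zero part is found recursively by inverting $\omega R$. It starts with a term $\tilde S_0$ of order $x^0$, because $h$ is invariant. The formal identity $\hat y=6(\mathcal D^2+x^{-1}\mathcal D)S$ gives $Y-\bar Y=6\omega^2R^2\tilde S_0$. By (19), $\tilde S_0=\log f-\langle\log f\rangle$. We absorb the last term, which vanishes at $I=0$, into $F_2$. ∎

## 5. Actual solutions

**Lemma 8.** Let $\eta$ be small, and let $(\mu,x_0)$ be admissible with $|x_0|$ large. The solution of
$$dx/ds=1/\Omega\quad(\text{with }I=\mu/x),\qquad x(0)=x_0,$$
exists for all $s\ge0$. Uniformly in the data, $\mu/x(s)$ stays in a compact subset of $V$, $|x(s)|\asymp|x_0|+s$, and $\arg x(s)$ is bounded. Also $\arg x(s)\to0$.

*Proof.* Consider the region where $|\arg x|<\pi/4$, $|\mu/x|$ is small and $|x|$ is large. There $|1/\Omega-1|<1/10$. So the region is forward invariant, $d|x|/ds\ge\frac12$ in it, and $dx/ds\to1$.

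Divide $\mu$, $x$ and $s$ by $|x_0|$. As $|x_0|\to\infty$ and $\eta\to0$, the problem tends to $dx/ds=1/\omega(\mu/x)$ with data in the compact set $\mathcal K$. By continuous dependence and compactness, it suffices to check that each limiting orbit keeps $\mu/x$ on the arc and tends to infinity with $\arg x\to0$.

If $\mu=0$, the orbit is $e^{i\varphi}+s$, which avoids $0$.

If $\mu\ne0$, consider the curve $x=\mu/I(h_\varphi)$, with $\varphi$ moving from its initial value to $0$. On it $\arg x=\varphi$. By (16) and (18), $\omega\,dx=\mu\,d(iJ/I)$. By Lemma 5 this differential is positive and has infinite integral. So this curve is the orbit. ∎

Fix a small $r_0>0$. Call $(A,B,x_0)$ *good* if $(\nu,x_0)$ is admissible and $p_*(x_0)=(\xi,\zeta)$ satisfies either $|\xi|=|\zeta|$ or $|p_*(x_0)|\le r_0$.

Along the path of Lemma 8 we have $\Theta(\nu,x(s))=\Theta(\nu,x_0)+s$. So $p_*$ only rotates and is multiplied by $(x_0/x)^{1/2}$. For good data it therefore stays in a fixed compact subset of $M$; in the first case $|\alpha|=|\beta|=|q|^{1/2}$.

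**Proposition 9.** For each $(A,B)$ there are a unique solution $y_{A,B}$ and a unique tau function $T_{A,B}$ of it such that
$$(y,z,E)(x)\sim(\hat y,\hat z,\hat E)(p_*(x),x),\qquad\log T_{A,B}(x)\sim S(p_*(x),x)$$
to all orders. The expansions are uniform over good triples $(A,B,x)$ as $x\to\infty$. The function $T_{A,B}(x)$ is holomorphic in $(A,B,a,x)\in\mathbb C^3\times\mathcal R$.

*Proof.* *Existence.* Fix $N\ge7$ and truncate the substitution of Lemma 6 after $x^{-N}$. On compact subsets of $M$ the exact system becomes (23) with an error $O(x^{-N-1})$.

Take a good triple and its path $x(s)$, and put $\Theta_0=\Theta(\nu,x_0)$. Vary the constants by setting
$$\xi=x^{-1/2}v_1e^{i(\Theta(v_1v_2,x)-\Theta_0)},\qquad\zeta=x^{-1/2}v_2e^{-i(\Theta(v_1v_2,x)-\Theta_0)}.$$
This change is explicitly invertible, because $v_1v_2=x\xi\zeta$. The solution $p_*$ corresponds to the constant $v^0=x_0^{1/2}p_*(x_0)=O(|x|^{1/2})$.

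On the ball $|v-v^0|\le|x|^{-1}$ we have $v_1v_2-\nu=O(|x|^{-1/2})$. Also $\partial_\mu\Theta=O(\log|x|)$. Hence the exponentials are bounded on this ball, and
$$p-p_*=o(1),\qquad\partial p/\partial v=O(|x|),\qquad\partial v/\partial p=O(|x|^2).$$
The exact system is therefore $dv/ds=g(v,s)$, with $g$ holomorphic in $v$ and $g=O(|x|^{1-N})$. By Cauchy's estimate, its Lipschitz constant on the half ball is $O(|x|^{2-N})$.

By Lemma 8, for large $|x_0|$ the equation
$$v(s)=v^0-\int_s^\infty g(v(s'),s')\,ds'$$
is a contraction in the supremum norm on functions with $|v(s)-v^0|\le\frac12|x(s)|^{-1}$. Its solution satisfies $v-v^0=O(|x|^{2-N})$, so
$$p-p_*=O(|x|^{3-N}).\tag{28}$$
Let $S^{(N)}$ be $S$ truncated after $x^{-N}$. Then $(\log T-S^{(N)}(p_*,x))'=O(|x|^{4-N})$. Normalize $T$ so that this difference tends to $0$ along the path. The difference is then $O(|x|^{5-N})$.

*Uniqueness and independence of choices.* Any solution satisfying (28) on a tail of the path has $v-v^0=O(|x|^{5-N})=o(|x|^{-1})$. It therefore solves the same integral equation for large $s$ and coincides with ours. This proves uniqueness and independence of $N$.

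Now take two good points $x_0$ for the same $(A,B)$. Their paths are level curves of $\operatorname{Im}\Theta$ on which $\arg x\to0$. Since $\partial_x\Theta\to1$, their tails stay at bounded distance from each other. On the segments joining the tails, $p_*=O(|x|^{-1/2})$. Gronwall's inequality transfers (28) from one tail to the other, and integration transfers the normalization of $T$. So nothing depends on $x_0$.

Taking $s=0$ and $N$ arbitrary now gives the uniform expansions.

*Holomorphy.* Given $(A,B,a)$, choose $x_0$ far out on the curve $\operatorname{Im}\Theta=0$, so that $|p_*(x_0)|<r_0$. This point is good for all nearby parameters. All estimates above are locally uniform in $a$. For fixed $s$, the path and the Picard iterates are holomorphic in $(A,B,a)$. Hence so are $y,z,E,T$ at $x_0$.

Given $x\in\mathcal R$, continue along a pole-free path to a small pole-free circle about $x$. The function $T$ is holomorphic in the parameters on this circle. By Cauchy's formula it is so inside the circle too. ∎

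In particular, let $\nu$ be bounded, $|\arg x|\le\varphi_1$ and $|p_*(x)|\le r_0$. Then (25) and (26) give
$$T_{A,B}=x^{\gamma_1\nu}D(\nu,x)\big((1+\alpha^0)(1+\beta^0)+O(1/x)\big).\tag{29}$$

## 6. The monodromy of $y_{A,B}$

**Proposition 10.** The solution $y_{A,B}$ has $g_{11}g_{22}=e^{-2\pi i\nu}$ and satisfies (10).

*Proof.* *Step 1: identification on an open set.* Take $(\tilde A,\tilde B)$ with $\tilde\nu=\tilde A\tilde B$ and $0<\operatorname{Re}\tilde\nu<\frac12$. Define monodromy data by (10). Substituting into (6) gives
$$-e^{i\vartheta_{\tilde\nu}}=\tilde Ae^{ix}(12ix)^{\tilde\nu-1/2}.\tag{30}$$
By (M3) and Cauchy's estimate, the corresponding solution satisfies
$$y-1=-6\tilde\alpha\,(1+o(1)),\qquad z=-6i\tilde\alpha\,(1+o(1))$$
on the positive axis, where $\tilde\alpha$ is $\pm$ the right side of (30). Note that $1/x\ll|\tilde\alpha|\ll1$.

Fix a large real $x_0$. By (24), every point of the ball $|p|\le r_0$ equals $p_*(x_0)$ for some $(A,B)$ that depends holomorphically on the point. By Proposition 9, the map $p_*(x_0)\mapsto(y_{A,B},z_{A,B})(x_0)$ is within $O(1/x_0)$ of the local biholomorphism (20). So its image contains a neighbourhood of $(1,0)$ that does not depend on $x_0$. Hence our solution is some $y_{A,B}$.

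For real $x\ge x_0$, as long as $|p_*(x)|\le r_0$, we have
$$|p_*(x)|\le C(|y-1|+|z|+1/x)<r_0/2.$$
So this bound holds for all $x\geq x_0$. By (20),
$$\alpha=-\tfrac1{12}(y-1-iz)+O(|p_*|^2+1/x)=\tilde\alpha\,(1+o(1)).$$
Comparison with (25) gives $\nu=\tilde\nu$ and $(A,B)=\pm(\tilde A,\tilde B)$.

*Step 2: analytic continuation.* For $\varsigma=\pm1$ consider the identities
$$g_{11}g_{22}=e^{-2\pi i\nu},\qquad g_{11}g_{12}=\varsigma\,e^{-2\pi i\nu}\,\frac{i\sqrt{2\pi}\,(2+\sqrt3)^{ia}}{\Gamma(1+\nu)}B .$$
By (M1), both sides are entire in $(A,B)$. Let $\Sigma_\varsigma$ be the analytic set where both identities hold. By Step 1, $\Sigma_+\cup(-\Sigma_-)$ contains an open set. So $\Sigma_\varsigma=\mathbb C^2$ for one sign.

The relation $(g_{11}g_{12})(g_{21}g_{22})=g_{11}g_{22}(g_{11}g_{22}-1)$ then gives the second formula in (10), with the same sign. The sign is continuous in $a$, so it suffices to find it at $a=0$.

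*Step 3: the sign.* Let $a=0$, $A=0$ and $B$ small. By uniqueness in Proposition 9, $y_{0,0}\equiv1$. The derivative $\partial_By|_{B=0}$ solves Bessel's equation and is asymptotic to $-6(12ix)^{-1/2}e^{-ix}$. It therefore equals $i\sqrt{3\pi/2}\,H_0^{(2)}(x)$.

The function $v=\log y$ satisfies $(xv')'=x(e^{-2v}-e^v)/3$. For small data at $x=1$, Gronwall's inequality shows that $xv'$ stays small on $(0,1]$. It converges to a limit $l$ as $x\to0$, uniformly and hence holomorphically in the data. From $H_0^{(2)}(x)\sim-\frac{2i}\pi\log x$ we get
$$l=\sqrt{6/\pi}\,B+O(B^2).$$

As $\tau\to0$ we thus have $u\sim C\tau^{1/3+2l/3}$ and $H\to H_0=\frac16+\frac l3$. After a diagonal conjugation independent of $\lambda$, the linear system converges on $|\lambda|=1$ to $\partial_\lambda\Psi=-\lambda^{-1}\operatorname{diag}(H_0,-H_0)\Psi$. By the first part of (M2),
$$s_0^0=2i\sin(\pi H_0)=i+i\sqrt{2\pi}\,B+O(B^2).$$
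By the second part of (M2) and Step 2, $s_0^0=i+\varsigma\, i\sqrt{2\pi}\,B$. Hence $\varsigma=1$. ∎

## 7. Proofs of Theorems 1 and 2

**Lemma 11.** We have $\gamma_1=0$, and $T_{A,B}=A\,T_{A(\nu-1),\,1/A}$ for $A\ne0$.

*Proof.* Put $(A',B')=(A(\nu-1),1/A)$, so that $A'B'=\nu-1$. Both pairs give the same data (10). By (M1) they define the same solution, so $T_{A,B}/T_{A',B'}$ is a nonzero constant. We compute it by crossing a row of poles.

Fix a small $r>0$. Choose points $x_k=2\pi k+O(\log k)$ at which $\alpha^0=r$. At these points $\beta^0\to0$. Consider the segments $x=x_k-it$, $0\le t\le2\log(1/r)$.

As $k\to\infty$, system (5) tends to the frozen system. The data at $x_k$ tend to those of the frozen solution
$$1-6\alpha/(1+\alpha)^2,\qquad\alpha=re^{t}.$$
This solution has no pole on the segment. So $y$ converges to it uniformly there.

Put $\phi=\log\big(T_{A,B}/(x^{\gamma_1\nu}D(\nu,x))\big)$. Then $\Delta\phi=(y-1)/6+O(1/x)$. By (29) and Cauchy's estimate, $\phi$ and $\phi'$ at $x_k$ tend to the initial data of $\log(1+\alpha)$. Integrating twice, we find that $\phi\to\log(1+1/r)$ at the other endpoint.

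At that endpoint the quantities (25) for $(A',B')$ tend to $0$ and $r$. So (29) gives
$$T_{A',B'}=x^{\gamma_1(\nu-1)}D(\nu-1,x)(1+r+o(1)).$$
Also $D(\nu,x)/D(\nu-1,x)=A/\alpha^0\to Ar$. Therefore
$$T_{A,B}/T_{A',B'}=A\,(2\pi k)^{\gamma_1}(1+o(1)).$$
The left side does not depend on $k$. Hence $\gamma_1=0$ and the ratio is $A$. ∎

**Proof of Theorem 1.** Expand the entire function $T_{A,B}(x)$ in its Taylor series in $(A,B)$. Let $T^{(n)}$ be the sum of the terms in $A^jB^{j+n}$. This is the component of weight $n$ for the action $(A,B)\mapsto(A/r,rB)$. The series $\sum_nT^{(n)}$ converges absolutely and locally uniformly. Define $Z$ by $T^{(0)}=Z(AB,x)$.

For $\nu\notin\mathbb Z$, iterating Lemma 11 gives $T_{A,B}=c_nT_{A_n,B_n}$ for every $n\in\mathbb Z$. The factor $c_n$ has weight $n$, and the map $(A,B)\mapsto(A_n,B_n)$ commutes with the action. Hence $T^{(n)}=c_nZ(\nu+n,x)$. By continuity this holds for all $(A,B)$, which proves (9). Formula (10) is Proposition 10.

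Suppose now that a solution has $g_{11}g_{22}\ne0$. Choose $\nu$ with $|\operatorname{Re}\nu|\le\frac12$ and $g_{11}g_{22}=e^{-2\pi i\nu}$, and define $A,B$ by (10). The product of the left sides of (10) is $1-e^{2\pi i\nu}$, so the reflection formula gives $AB=\nu$. By (M1), the solution is $y_{A,B}$.

Finally, (10) and (29) characterize $T_{A,B}$. So $Z$ does not depend on $\varphi_0$ or $\varphi_1$. ∎

**Proof of Theorem 2.** Given an admissible pair $(\mu,x)$, choose $(A,B)$ with $AB=\mu$ and $|\xi|=|\zeta|$ at $x$. All triples $(e^{is}A,e^{-is}B,x)$ are then good, and this rotation acts on $p_*$ as the circle action.

By definition, $Z(\mu,x)$ is the average of $T$ over this circle. By (14), $\langle f\rangle=1$. Hence $\langle f\exp\sum_kx^{-k}S_k\rangle$ is a series $1+O(1/x)$ with coefficients holomorphic on $V$. Write its logarithm as $\sum_{k\ge3}x^{2-k}F_k$. Proposition 9 and Lemma 11 now give (11). Taylor expansion at $I=0$, with (26), gives (12).

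It remains to find the cubic $d_1$. Its leading coefficient is $-5i/12$, by (26). Since $T_{0,0}=Z(0,x)$, (21) gives $6d_1(0)=-\kappa-\kappa^3/3$.

Differentiating (9) at $A=B=0$ shows that $\Delta\big(Z(\pm1,x)/Z(0,x)\big)$ equals $y_{0,0}$ times a solution of the linearized equation. Comparison with (21) and (22) gives
$$d_1(\pm1)-d_1(0)=\kappa\pm i(4\kappa^2+1)/8.$$
These four conditions give (13). ∎

On the circle just used we have $|T|\le C|Z(\mu,x)|$. The same bound therefore holds for every Fourier coefficient. So for each admissible pair with $x$ large there is $(A^\circ,B^\circ)$, with $A^\circ B^\circ=\mu$, such that
$$|c_k(A^\circ,B^\circ)\,Z(\mu+k,x)|\le C\,|Z(\mu,x)|\qquad\text{for all }k\in\mathbb Z.\tag{31}$$

## 8. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** We work on the disc $|x-x_0|\le3$. Let the *window* be the set of indices with $|n-n_0|\le\eta|x_0|/2$. For these indices and large $x_0$, the pair $(\nu+n,x)$ is admissible.

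With $\mu=\nu+n$, Theorem 2 and (27) give
$$Q_n:=\mu\,\frac{Z(\mu+1,x)Z(\mu-1,x)}{Z(\mu,x)^2}=q(\mu/x)\,(1+O(1/x)).\tag{32}$$
So $|Q_n|\le q_1<1$ throughout the window, for a constant $q_1$. Also $t_{n+1}t_{n-1}=Q_nt_n^2$. Furthermore, with $I=\mu/x$,
$$\log\frac{Z(\mu+1,x)}{Z(\mu,x)}=-(\mu+\tfrac12)\log(12ix)+xF_0'(I)+\tfrac12F_0''(I)+F_1'(I)+O(1/x).\tag{33}$$
By (27), the $x$-derivative of the explicit part is $-i\omega+O(1/x)$.

*Step 1: the largest term in the window.* Take $n=n_0+O(1)$ with $c_nc_{n+1}\ne0$. This is possible by the restriction on the sector. By (7) and Stirling's formula,
$$\log|c_{n+1}/c_n|=n_0\log|n_0|-n_0+O(\log|x_0|).$$
Add the real part of (33) and use (27) and (18). At $x=x_0$, with $I=n_0/x_0$, we get
$$\log|t_{n+1}/t_n|=n_0\operatorname{Re}(J/I)+O(\log|x_0|)=O(\log|x_0|).$$
The last equality is Lemma 5. If $n_0=0$, then $x_0$ is real and the bound follows directly from (12).

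By (32), $\log|t_{n+1}/t_n|$ decreases by at least $\log(1/q_1)$ at each step. So the largest term in the window has index $n_0+O(\log|x_0|)$.

*Step 2: decay within the window.* Let $n$ be any index in the middle half of the window for which $\alpha(x)=t_{n-1}/t_n$ and $\beta(x)=t_{n+1}/t_n$ are bounded at $x_0$. The index found in Step 1 is one such. By (33),
$$\alpha(x)=\alpha(x_0)e^{i\omega(x-x_0)}(1+O(1/x)),\qquad\beta(x)=\beta(x_0)e^{-i\omega(x-x_0)}(1+O(1/x)).$$
For $k\ge1$ within the window,
$$\frac{t_{n+k}}{t_n}=\beta^k\prod_{j=1}^{k-1}Q_{n+j}^{\,k-j},\qquad\frac{t_{n-k}}{t_n}=\alpha^k\prod_{j=1}^{k-1}Q_{n-j}^{\,k-j}.\tag{34}$$
Both expressions are bounded by $C^kq_1^{k(k-1)/2}$.

*Step 3: the tails.* Let $n_1=n+K$ be the upper end of the window, so that $K\asymp|x_0|$. We may assume $c_{n_1}\ne0$ and $\nu+n_1\ne0$, since otherwise the tail vanishes. By (8) and (31), there is $r>0$ such that
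$$|t_{n_1+k}|\le C|t_{n_1}|\,r^k\qquad\text{for all }k\in\mathbb Z.$$
Taking $k=-K$ and using (34) gives $r^K\le C^{K+1}q_1^{K(K-1)/2}$. So $r\le\frac12$ for large $x_0$. The upper tail is therefore $O(|t_{n_1}|)=O(e^{-c|x|^2}|t_n|)$. The lower tail is treated in the same way.

In particular, the largest term in the window is the largest overall. By (34), the terms omitted from $T_N$ contribute $O(e^{-c|x|}|t_n|)$. Replacing $Z$ by $Z_N$ in the remaining terms costs $O(x^{-N}|t_n|)$. This proves (a).

*Step 4: the solution and its poles.* By (32), $Q_{n+j}(x)=\alpha(x_0)\beta(x_0)+O((1+|j|)/|x|)$. Summing (34) gives
$$T/t_n=\Phi(x-x_0)+O(1/x),\qquad\Phi(s)=f\big(\alpha(x_0)e^{i\omega s},\beta(x_0)e^{-i\omega s}\big).$$
The parameters of $\Phi$ lie in a compact set on which $\omega\ne0$ and $|\alpha\beta|\le q_1$. By the product in (14), $\Phi$ and $\Phi'$ have no common zero. So $|\Phi|+|\Phi'|\ge c>0$ uniformly.

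Consequently, on $|x-x_0|\le2$ the zeros of $T$ are uniformly separated, and
$$|T/t_n|\ge c\min\big(1,\operatorname{dist}(x,\text{zeros of }T)\big).$$
Rouché's theorem and (a) give the statement about poles. Cauchy's estimate for $\log(T/T_N)$ gives $y=y_N+O(x^{-N})$ away from them.

The function $y$ is uniformly large near its poles, so its zeros keep a fixed distance from them. At a zero, (4) gives $|y'|=3^{-1/2}$. Rouché's theorem then completes (b).

Finally, (11), the equation $2F_0-IF_0'=h/12+I^2/2$ and (16) give
$$6\Delta\log t_n=h-\tfrac12I\,\frac{dh}{dI}+O(1/x)=\bar Y+O(1/x).$$
This proves (c). ∎

**Proof of Corollary 4.** In a region $|\operatorname{Im}x|\le C\log|x|$ we have $n_0=o(|x|)$. So every fixed index lies in the middle half of the window. For fixed $n$ and $\mu=\nu+n$, apply (30) to $(A_n,B_n)$ and use (12). This gives
$$\frac{t_{n-1}}{t_n}\sim-e^{i\vartheta_\mu}\exp\sum_{j\geq1}\frac{d_j(\mu-1)-d_j(\mu)}{x^j},\qquad Q_n=\frac{\mu}{12ix}+O(x^{-2}).\tag{35}$$
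Since $|e^{i\vartheta_\mu}|\asymp|x|^{\operatorname{Re}\mu-1/2}e^{-\operatorname{Im}x}$, the index of the largest term is bounded in the region. Whenever $\alpha=t_{n-1}/t_n$ and $\beta=t_{n+1}/t_n$ are bounded, Steps 2 and 3 give
$$T/t_n=(1+\alpha)(1+\beta)+O(1/x).\tag{36}$$

In a strip we may take $n=0$. Then $\alpha$ and $\beta$ equal $-e^{i\vartheta_\nu}$ and $-e^{-i\vartheta_{\nu+1}}$ up to factors $1+O(1/x)$. Applying $6\Delta\log$ to (36) proves (a).

By (36), every large pole in the region satisfies $t_{n-1}/t_n=-1+O(1/x)$ for some bounded $n$. Conversely, Rouché's theorem gives exactly one pole near each large solution of $\vartheta_\mu=2\pi k$.

Near such a point, (34) expands $T/t_n$ to all orders in $1/x$, with coefficients that are Laurent polynomials in $\alpha$:
$$T/t_n=1+\alpha+Q_n/\alpha+Q_{n-1}\alpha^2+O(x^{-2}).$$
So at the pole $\alpha$ has a complete expansion, which begins $\alpha=-1+1/(12ix)$. By (35),
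$$\vartheta_\mu=2\pi k+\frac{\frac1{12}-i\,(d_1(\mu)-d_1(\mu-1))}{x}+O(x^{-2}).$$
Substituting (13) proves (b). ∎
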